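\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title{Polylogarithmic Feynman graphs and the four-electron integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every integer dimension $D\geq 2$, the Feynman graphs whose integral with generic masses and momenta is a combination of multiple polylogarithms. In odd dimension there are such graphs at every loop order, and the vacuum graphs among them are characterized by one excluded minor. We also show that the formula of Fromm and Hill for three-electron integrals has no analogue for four electrons, even if one allows elliptic polylogarithms and arbitrary holonomic functions of four variables. The obstruction comes from a cubic surface with a singularity of type $E_6$.
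\end{abstract}

\maketitle

\section{Introduction}

\subsection{Feynman integrals, polylogarithms, and few-electron atoms}

This article is concerned with the existence of closed formulas for integrals attached to graphs. Two questions of this kind motivate it.

The first one asks which Feynman integrals are multiple polylogarithms. One-loop integrals are, whereas the massive sunrise integral in four dimensions involves an elliptic curve \cite{ABW,BV}. For massless integrals with a single scale, F.~Brown \cite{Brown2} found a combinatorial condition on the graph which is sufficient. E.~Panzer \cite[\S 1.2.3]{Panzer1} pointed out the lack of a comparable criterion for integrals with many scales. The answer has to depend on the dimension, since massive integrals are known to simplify in dimension three \cite{Rajantie,Broadhurst}.

The second question comes from atomic physics. Variational computations for an atom with $k$ electrons, in a basis of exponentials of all the interparticle distances, lead to the integrals
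\begin{equation}\label{defJ}
J_n(\alpha)=\int_{(\R^3)^k}\ \prod_{0\leq i<j\leq k} r_{ij}^{\,n_{ij}-1}\,e^{-\alpha_{ij}r_{ij}}\ dx_1\cdots dx_k ,
\end{equation}
where $x_0=0$ is the nucleus, $r_{ij}=|x_i-x_j|$, and the $n_{ij}$ are non-negative integers. They are derivatives of $J_0$. For $k=2$ they are rational functions. For $k=3$, D.~M.~Fromm and R.~N.~Hill \cite{FH} expressed $J_0$ by dilogarithms in 1987 (see also \cite{Harris}). For $k=4$, series expansions and closed evaluations are available in special cases \cite{King,Matuzas}, but no general formula has been found.

We answer the first question for generic masses and momenta, and we prove that the formula sought in the second one does not exist.

\subsection{Main results of this article}

A \emph{Feynman graph} is a finite connected graph $G$, possibly with multiple edges, together with a set $X$ of \emph{external} vertices. We fix integers $D\geq 2$ and $N\geq D$. Let $p_x\in\R^D$, for $x\in X$, be momenta with sum zero. A \emph{flow} assigns a vector $q_e\in\R^D$ to each oriented edge, in such a way that the total outgoing vector is $p_x$ at $x\in X$ and $0$ at the other vertices. We set
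\begin{equation}\label{defI}
I_G(s,p)=\int_{\text{flows}}\ \prod_{e}R_e(q_e^2)\ dq,\qquad R_e(z)=\prod_{i=1}^N\frac{1}{z+s_{e,i}},
\end{equation}
where the squared masses $s_{e,i}>0$ are independent variables. This is the Euclidean Feynman integral of $G$ in Pauli--Villars regularization, and it always converges. The same formula with $N=1$ defines the \emph{unregularized} integral, which may diverge.

We say that $G$ is \emph{polylogarithmic in dimension $D$} if $I_G$ is a polynomial in multiple polylogarithms of algebraic functions of $(s,p)$, with algebraic functions as coefficients. Since $I_G$ is a product over the blocks of $G$, it is enough to consider $2$-connected graphs. If $|X|\leq 1$ then no momentum enters; we then take $X=\varnothing$, call $G$ a \emph{vacuum graph}, and put $\wh G=G$. If $|X|=2$, we let $\wh G$ be the vacuum graph obtained by joining the two external vertices by a new edge.

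\begin{thm}[see Theorem \ref{classification}]\label{introclassification}
A $2$-connected Feynman graph $G$ is polylogarithmic in dimension $D$ if and only if one of the following conditions holds:
\begin{enumerate}
\item $G$ has one loop;
\item $G$ is a vacuum graph with two loops;
\item $D$ is odd, $|X|\leq 2$, and $\wh G$ is series-parallel or a subdivision of the complete graph $K_4$.
\end{enumerate}
In all other cases the monodromy group of $I_G$ is not virtually solvable. The same is then true of the unregularized integral whenever it converges.
\end{thm}

In odd dimension, a vacuum graph is thus polylogarithmic if and only if it has no minor equal to the graph $K_4^+$ obtained by doubling one edge of $K_4$. In particular the tetrahedron of Fromm and Hill is the only polylogarithmic vacuum graph that is $3$-connected.

The four-electron integral $J_0$ is the unregularized integral of $K_5$ in dimension three, so it is not polylogarithmic. This does not yet settle the second question. The obstruction carried by $K_4^+$ is only an elliptic curve, and a single differentiation can remove it (Remark \ref{rempowers}). Our second theorem applies to all the integrals $J_n$ and to a much larger supply of special functions.

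\begin{thm}[see Theorem \ref{fourelectron} for a more precise statement]\label{introfour}
Let $k=4$. None of the integrals $J_n(\alpha)$ can be obtained by sums, products, derivatives and primitives from
\begin{enumerate}
\item holonomic functions of at most four variables, evaluated at algebraic functions of $\alpha$;
\item solutions of integrable linear differential systems of rank at most five with algebraic coefficients.
\end{enumerate}
\end{thm}

This excludes multiple polylogarithms and their elliptic analogues, the generalized hypergeometric functions ${}_pF_q$, and Appell's functions, among others. Both theorems are about functions of independent masses. They say nothing about special values of the masses, such as the Hylleraas case where $\alpha_{ij}=0$ for $i,j\geq 1$.

The two proofs start from the same object, the joint density of the squared lengths $q_e^2$ of a flow. It is a linear combination of branches of the Feynman integral. For the excluded minors it is a complete elliptic integral. For $K_5$, we describe a family of its singularities by means of the cubic surfaces
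\[
\sum_{0\leq i<j\leq 4}\frac{z_{ij}}{\mu_i\mu_j}=0,\qquad \mu_0+\cdots+\mu_4=0 .
\]
One of these surfaces has a singular point of type $E_6$, and this makes $\mathrm{Sp}_6$ a subquotient of the Zariski closure of the monodromy group.

\subsection{Organization of the article}

In \S\ref{secmonodromy} we follow the monodromy of Feynman integrals through deletion, contraction and cuts. Theorem \ref{introclassification} is proved in \S\ref{secclassification} and Theorem \ref{introfour} in \S\ref{secfour}; these two sections are independent of each other. A lemma on graphs, a computation with cubic forms and a lemma on local fundamental groups are proved in Appendices \ref{appA}, \ref{appB} and \ref{appC}.

\subsection{Conventions and notation}

\begin{enumerate}
\item \emph{(Graphs)} The number of loops is the first Betti number. A graph is $2$-connected if it has at least two edges, no self-loop and no cut vertex. A $2$-connected graph is series-parallel if it contains no subdivision of $K_4$. Equivalently \cite{Duffin}, removing any edge leaves a network built from single edges by series and parallel compositions, whose terminals are the ends of that edge.
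\item \emph{(Polylogarithms)} Multiple polylogarithms are the iterated integrals of forms $dt/(t-a_i)$ along arbitrary paths, regularized at the endpoints if necessary. The class of polylogarithmic functions is stable under analytic continuation.
\item \emph{(Primitives)} A function is obtained by a primitive from a class of functions if all its first partial derivatives belong to that class.
\item \emph{(Constants)} The letter $c$ denotes a non-zero constant whose value may change from one formula to the next.
\end{enumerate}

\subsection{Connections with other articles}

Cases (1) and (2) of Theorem \ref{introclassification} and the case of $K_4$ in dimension three are known, and we quote them. In even dimension the theorem confirms what the sunrise integral leads one to expect. To our knowledge, the classification in odd dimension and Theorem \ref{introfour} are new.

The search for excluded minors goes back to Brown \cite{Brown2} and to Bogner and L\"uders \cite{BL}. They study linear reducibility, which is a sufficient condition for a polylogarithmic evaluation. The variables $q_e^2$ are those of Baikov \cite{Baikov}, and the use of vanishing cycles at Landau singularities is classical \cite{Pham}. For monodromy and differential Galois groups as obstructions to closed formulas we refer to Khovanskii \cite{Khovanskii}, Singer \cite{Singer} and Vassiliev \cite{Vassiliev}.

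\section{The monodromy of Feynman integrals}\label{secmonodromy}

\subsection{Functions of finite determination}

A holomorphic germ $f$ on $\C^m$ has \emph{finite determination} if it continues along every path in the complement $U$ of some algebraic hypersurface, and if its branches span a local system $V(f)$ of finite rank. We write $g\in V(f)$ if $g$ is, at a general point, a linear combination of branches of $f$. The Zariski closure of the monodromy group of $V(f)$ is denoted by $\Mon(f)$. It does not change when $U$ shrinks.

The local systems $V(f+g)$, $V(fg)$ and $V(\partial_if)$ are subquotients of $V(f)\oplus V(g)$, $V(f)\otimes V(g)$ and $V(f)$ respectively. The gradient maps $V(f)$ to $\bigoplus_iV(\partial_if)$, and its kernel consists of constants.

\begin{defi}
A function $f$ of finite determination is \emph{solvable} if the identity component of $\Mon(f)$ is solvable.
\end{defi}

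By the remarks above, solvable functions are stable under sums, products, derivatives and primitives. They include the algebraic functions, hence the polylogarithmic ones. Solvability is not affected by a dominant algebraic substitution of the variables, because the fundamental group changes only by finite index.

We say that $f$ is of \emph{Nilsson class} if it has finite determination, moderate growth and quasi-unipotent local monodromies. Near a general point of a divisor $\{t=0\}$, each of its branches is then a finite sum of terms $t^b(\log t)^jh_{b,j}$ with $b\in\Q$ and $h_{b,j}$ holomorphic. We use the following classical fact: an absolutely convergent integral over $\R^k$ of a rational function that depends rationally on parameters is of Nilsson class. Indeed, resolution of singularities makes it a period of a family of pairs \cite{BB}, to which the regularity and monodromy theorems apply \cite{Nilsson,Deligne1}. This covers $I_G$ and the convergent unregularized integrals.

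\begin{lem}\label{limit}
Let $f(t,y)$ be of Nilsson class, and analytic for $t>0$ and $y$ in an open subset of $\R^m$. Assume that $t^{-b}f(t,y)\to g(y)$ as $t\to 0^+$, for some $b\in\Q$. Then $\Mon(g)$ is a subquotient of $\Mon(f)$.
\end{lem}

\begin{proof}
Let $B$ be the complement in $\{t=0\}$ of the other components of the singular hypersurface of $f$. Near a point of $B$, expand the branches of $f$ in powers of $t$ and $\log t$, and take the coefficient of $t^b(\log t)^0$. This linear map sends $f$ to $g$. A loop in $B$ lifts to a loop on which $t$ is a small positive constant, and our map intertwines the continuations along the two loops. Thus $V(g)$ is a subquotient of the restriction of $V(f)$ to these lifts.
\end{proof}

\subsection{Deletion and contraction}

A \emph{minor} of a Feynman graph is obtained by repeating three operations: deleting an edge that is not a bridge, contracting an edge that is not a self-loop, and making an external vertex internal. The vertex created by a contraction is external if one of the two merged vertices was.

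\begin{prop}\label{minors}
If $I_G$ is solvable, then so is $I_H$ for every minor $H$ of $G$.
\end{prop}

\begin{proof}
Each operation is a limit to which Lemma \ref{limit} applies. Fix general positive numbers $\sigma_1,\ldots,\sigma_N$.

If $s_{e,i}=\sigma_i/t$, then $t^{-N}R_e$ increases to a constant. The flows on $G$ and on $G/e$ are in bijection, so $t^{-N}I_G\to c\,I_{G/e}$.

If $s_{e,i}=t\sigma_i$, then $t^{N-D/2}R_e(q^2)\,dq$ tends to a multiple of the Dirac mass at $0$. When $e$ is not a bridge, $q_e$ can be taken as one of the integration variables. The integral of the other factors is a bounded continuous function of $q_e$, so $t^{N-D/2}I_G\to c\,I_{G\setminus e}$.

To make $x$ internal, put $p_x=tv$ with $v$ a general vector, and use momentum conservation to eliminate another external momentum.
\end{proof}

\subsection{Cuts}

\begin{lem}\label{cuts}
Let $\sigma_y$ be positive measures on $\R_{\geq 0}^k$ depending on real parameters $y$. Assume that
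\[
f(s,y)=\int\frac{d\sigma_y(z)}{(z_1+s_1)\cdots(z_k+s_k)}
\]
converges and is analytic for $s\in(\C\setminus\R_{\leq 0})^k$, and has finite determination. If $\sigma_y$ has an analytic density $\Phi(z,y)$ on some open set, then $\Phi(-s,y)\in V(f)$.
\end{lem}

\begin{proof}
By Stieltjes inversion, the alternating sum of the $2^k$ boundary values $f(-z_1\pm i0,\ldots,-z_k\pm i0,y)$ equals $\pm(2\pi i)^k\sigma_y$ as a distribution. Outside the singular hypersurface, each of these boundary values is a branch of $f$.
\end{proof}

Let $\Phi_G(z,p)$ denote the density of the image of Lebesgue measure under the map $q\mapsto(q_e^2)_e$ on the space of flows. This map is proper, so $\Phi_G$ is defined and analytic on its set of regular values.

\begin{prop}\label{propcuts}
\begin{enumerate}
\item If $I_G$ is solvable, then so is every germ of $\Phi_G$ at a regular value.
\item Let $|X|=2$. If $I_{\wh G}$ is solvable, or polylogarithmic, then so is $I_G$.
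\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma \ref{cuts} in the variables $s_{e,1}$. The resulting density is $\Phi_G$ times a rational function. For (2), note that $I_G$ depends on the external momentum only through its square $z$. If $e$ is the new edge, then $I_{\wh G}=c\int_0^\infty z^{D/2-1}I_G(z)R_e(z)\,dz$, and we apply the lemma in the variable $s_{e,1}$.
\end{proof}

\section{The classification of polylogarithmic graphs}\label{secclassification}

\subsection{Triangles and tetrahedra}

We need two standard changes of variables. Let $p\in\R^D$ with $p^2=w>0$. The image of Lebesgue measure under $q\mapsto(z,z')=(q^2,(p-q)^2)$ is
\begin{equation}\label{triangle}
c\,w^{1-D/2}\,T(w,z,z')^{(D-3)/2}\,dz\,dz'\qquad\text{on }\{T>0\},
\end{equation}
where
\[
T(w,z,z')=\big(w-(\sqrt z-\sqrt{z'})^2\big)\big((\sqrt z+\sqrt{z'})^2-w\big)
\]
is a symmetric quadratic polynomial.

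By planar duality, a vacuum flow on $K_4$ is the set of edge vectors of a tetrahedron in $\R^D$. Let $z_0,\ldots,z_5$ be the squared lengths, with $z_5$ opposite to $z_0$, and let $\Gamma(z)$ be the Gram determinant of three edge vectors at a vertex. For $D\geq 3$, Wishart's formula gives
\begin{equation}\label{tetrahedron}
\Phi_{K_4}=c\,\Gamma(z)^{(D-4)/2}
\end{equation}
on the set of Euclidean tetrahedra. The polynomial $\Gamma$ has degree $2$ in each variable. Moreover $\Gamma=c\,z_5(z_0-u_-)(u_+-z_0)$, where $u_\pm$ are the extreme values of $z_0$ when the two faces containing the edge $5$ rotate about it. Explicitly, $u_\pm=\ell^2+(h\pm h')^2$, where $h,h'$ are the heights of these faces over that edge and $\ell$ is the distance between their feet. In particular $u_-$ and $u_+$ are independent algebraic functions of $z_1,\ldots,z_5$.

\subsection{The polylogarithmic graphs}

\begin{prop}\label{positive}
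The graphs listed in Theorem \ref{introclassification} are polylogarithmic.
\end{prop}

\begin{proof}
\emph{One loop, and two-loop vacuum graphs.} These cases are known. By partial fractions, $I_G$ is a combination, with rational functions of the masses as coefficients, of finite parts of dimensionally regularized integrals. At one loop, the dimension recurrences \cite{Tarasov} reduce these to logarithms and volumes of non-Euclidean simplices \cite{DD}, which are multiple polylogarithms \cite{Rudenko,RSVV}. For two-loop vacuum graphs in even dimension see \cite{Davydychev,Tarasov}. In odd dimension they are covered by the next case.

It remains to treat condition (3). By Proposition \ref{propcuts}, we may assume that $G$ is a vacuum graph.

\emph{Series-parallel graphs.} The integral of a network with two terminals is a function of the length $r$ of the momentum that crosses it. Series composition multiplies two such functions $A$ and $B$. By \eqref{triangle}, parallel composition gives
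\[
c\,r^{2-D}\iint_{|r'-r''|\leq r\leq r'+r''}A(r')\,B(r'')\,T(r^2,r'^2,r''^2)^{(D-3)/2}\,r'r''\,dr'dr'' .
\]
Since $D$ is odd, the power of $T$ is a polynomial. Finally $I_G=c\int_0^\infty r^{D-1}R_e(r^2)A(r)\,dr$, where $A$ is the integral of the network $G\setminus e$. Hence $I_G$ is an absolutely convergent integral of a rational function over a rational polyhedral cone. The denominator is a product of factors $r$ and $r\pm i\sqrt{s_{e,j}}$, where $r$ runs through the coordinates.

Cut the cone into simplicial cones. We get integrals over orthants, whose denominators are products of affine forms with constant linear parts. Eliminating a variable between two such forms gives a form of the same kind. The integrals are therefore linearly reducible, in any order of the variables. Brown's integration theorem \cite{Brown1,Panzer2} then evaluates them as combinations of multiple polylogarithms, with arguments and coefficients rational in the $\sqrt{s_{e,j}}$.

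\emph{Subdivisions of $K_4$.} Subdividing an edge only increases the number of factors of $R_e$. By \eqref{tetrahedron},
\[
I_G=c\int\Gamma(z)^{-1/2}\cdot\Gamma(z)^{(D-3)/2}\prod_eR_e(z_e)\,dz .
\]
The polynomial $\Gamma^{(D-3)/2}$ has degree $D-3<N$ in each variable. Partial fractions thus express $I_G$ as a combination of the integrals $\int\Gamma^{-1/2}\prod_e(z_e+s_{e,j_e})^{-1}dz$. Each of them is the unregularized integral of $K_4$ in dimension three. By Fourier transform it is a constant multiple of the integral $J_0$ of \eqref{defJ} with $k=3$ and $\alpha_e^2=s_{e,j_e}$. According to \cite{FH}, this is an algebraic function times a sum of dilogarithms and products of logarithms of algebraic functions.
\end{proof}

\subsection{The excluded minors}

The \emph{sunrise} has two vertices, both external, joined by three edges. The \emph{cap} is a triangle with one doubled edge and three external vertices. For an edge $e$ of $K_4^+$, we regard $K_4^+\setminus e$ as a Feynman graph whose external vertices are the ends of $e$.

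\begin{lem}\label{elliptic}
Let $u_1<u_2<u_3$, and let $\lambda_1,\lambda_2,\lambda_3\in\frac12+\Z$ with $\lambda_2,\lambda_3>-1$. Let $g$ be holomorphic near $[u_1,u_3]$ and positive on $[u_2,u_3]$. Put
\[
h=\int_{u_2}^{u_3}(u-u_1)^{\lambda_1}(u-u_2)^{\lambda_2}(u_3-u)^{\lambda_3}g(u)\,du .
\]
Then the continuations of $h$ obtained by moving $u_2$ around $u_1$ and around $u_3$ span a plane, on which the monodromy is Zariski dense in $\mathrm{SL}_2$.
\end{lem}

\begin{proof}
Let $E$ be the part of the curve $y^2=(u-u_1)(u-u_2)(u_3-u)$ above a simply connected neighbourhood of $[u_1,u_3]$. It is a torus with one hole. The integrand is a meromorphic form on $E$, odd in $y$. Its poles are fixed by $y\mapsto-y$, so it has no residues. Integration therefore defines a map from $H_1(E,\C)$ to germs of functions of $u_2$, which commutes with the monodromy. Its image contains $h>0$. By the Picard--Lefschetz formula, the two loops act on $H_1(E)$ by
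\[
\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
\]
These matrices generate a Zariski dense subgroup of $\mathrm{SL}_2$. The representation is irreducible, so the integration map is injective.
\end{proof}

\begin{prop}\label{excluded}
If $D$ is even, the integral of the sunrise is not solvable. If $D$ is odd, the integrals of $K_4^+$, of the graphs $K_4^+\setminus e$ and of the cap are not solvable.
\end{prop}

\begin{proof}
By Proposition \ref{propcuts}, it is enough to find a germ of $\Phi_G$ that is not solvable.

For the sunrise, put $w=p^2$ and $u=(q_1+q_2)^2$. Two applications of \eqref{triangle} give
\[
\Phi_G=c\,w^{1-D/2}\int u^{1-D/2}\,\big(T(u,z_1,z_2)\,T(u,w,z_3)\big)^{(D-3)/2}\,du .
\]
The four roots in $u$ are independent algebraic functions. We choose the open set where
\[
0<(\sqrt{z_1}-\sqrt{z_2})^2<(\sqrt w-\sqrt{z_3})^2<(\sqrt{z_1}+\sqrt{z_2})^2<(\sqrt w+\sqrt{z_3})^2 ,
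\]
and call them $u_1,\ldots,u_4$ in this order. The integral runs from $u_2$ to $u_3$. For $D$ even, Lemma \ref{elliptic} applies with $\lambda_i=(D-3)/2$ and $g=u^{1-D/2}(u_4-u)^{(D-3)/2}$.

For $K_4^+$, replace the edge $0$ of $K_4$ by two edges $6$ and $7$, and write $u$ for $z_0$. By \eqref{triangle} and \eqref{tetrahedron},
\[
\Phi_{K_4^+}=c\,z_5^{(D-4)/2}\int_{u_-}^{u_+}u^{1-D/2}\,\big((u-u_-)(u_+-u)\big)^{(D-4)/2}\,T(u,z_6,z_7)^{(D-3)/2}\,du
\]
on the open set where $u_->0$ and $T(u,z_6,z_7)>0$ for all $u\in[u_-,u_+]$. For $D$ odd the last factor is a polynomial, and Lemma \ref{elliptic} applies with $(u_1,u_2,u_3)=(0,u_-,u_+)$.

The flows on $K_4^+\setminus e$ are the flows on $K_4^+$ with $q_e$ prescribed. The flows on the cap are those with prescribed values on the three edges at a trivalent vertex. In both cases the prescribed vectors are determined by their lengths up to the orthogonal group. Hence $\Phi_G$ is the quotient of $\Phi_{K_4^+}$ by the density of the prescribed squared lengths. That density is $c\,z_e^{D/2-1}$ in the first case and $c\,T^{(D-3)/2}$ in the second. Since it is algebraic, $\Phi_G$ is not solvable.
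\end{proof}

\subsection{The classification}

\begin{lem}\label{graphs}
Let $G$ be a $2$-connected Feynman graph.
\begin{enumerate}
\item If $G$ has at least two loops and $|X|\geq 2$, then the sunrise is a minor of $G$.
\item If $G$ has at least two loops and $|X|\geq 3$, then the cap is a minor of $G$.
\item If $G$ is a vacuum graph with at least three loops, then $\wh H$ is a minor of $G$, where $H$ is the sunrise.
\item Assume that $|X|\leq 2$ and that $\wh G$ is neither series-parallel nor a subdivision of $K_4$. Then $G$ has a minor $K_4^+$ if $X=\varnothing$, and a minor $K_4^+\setminus e$ if $|X|=2$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix \ref{appA}.
\end{proof}

\begin{thm}\label{classification}
For a $2$-connected Feynman graph $G$, the following are equivalent: $G$ is polylogarithmic; $I_G$ is solvable; $G$ satisfies one of the three conditions of Theorem \ref{introclassification}. If they fail and the unregularized integral converges, then that integral is not solvable either.
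\end{thm}

\begin{proof}
In view of Proposition \ref{positive}, we have to show that $I_G$ is not solvable when $G$ is not in the list. For $D$ even, parts (1) and (3) of Lemma \ref{graphs} provide a minor $H$ or $\wh H$, where $H$ is the sunrise. For $D$ odd, parts (2) and (4) provide the cap, $K_4^+$ or some $K_4^+\setminus e$. We conclude by Propositions \ref{minors}, \ref{propcuts} and \ref{excluded}.

If the unregularized integral converges, partial fractions express $I_G$ as a rational combination of its values at the masses $(s_{e,j_e})_e$. If it were solvable, $I_G$ would be solvable too.
\end{proof}

\begin{rem}\label{rempowers}
In dimension three, a double edge contributes the factor $e^{-(\alpha+\alpha')r}/r^2$ in position space. Its derivative in $\alpha$ is, up to sign, the factor of a single edge. A derivative of the integral of $K_4^+$ is therefore polylogarithmic. This is one reason why the integrals $J_n$ require a different argument.
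\end{rem}

\section{The four-electron integral}\label{secfour}

In this section $G=K_5$, $D=3$ and $k=4$. The integral $J_0$ converges, since $\binom v2<3(v-1)$ for every cluster of $v$ particles with $2\leq v\leq 5$. We use the variables $s_e=\alpha_e^2$. Then $J_0$ is a constant multiple of the unregularized integral of $K_5$, and
\begin{equation}\label{derivatives}
J_n=\prod_e\big(-2\sqrt{s_e}\,\partial_{s_e}\big)^{n_e}J_0 .
\end{equation}
We pass freely between $s$ and $z=-s$. By Lemma \ref{cuts}, all the germs of $\Phi=\Phi_{K_5}$ at regular values belong to $V(J_0)$.

\subsection{Critical flows and cubic surfaces}

Let $H\cong\C^6$ be the space of scalar flows on $K_5$. The complex flows form the space $H\otimes\C^3$. The group $\mathrm{O}_3(\C)$ acts freely on the flows whose vectors span $\C^3$. The quotient $Z$ is a manifold of dimension $15$, and it inherits a holomorphic volume form, defined up to sign. We study the map
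\[
\pi:Z\longrightarrow\C^{10},\qquad q\mapsto(q_e^2)_e .
\]

Let $\mathcal C$ be the set of pairs $(\mu,x)$, where $\mu\in(\C^\times)^5$, the points $x_0,\ldots,x_4$ span $\C^3$ affinely, and
\[
\sum_i\mu_i=0,\qquad\sum_i\mu_ix_i=0 .
\]
It is open in a vector bundle over an irreducible variety, and its real points are Zariski dense. Any four of the $x_i$ are affinely independent. Each point of $\mathcal C$ defines a flow
\begin{equation}\label{criticalflow}
q_{ij}=\mu_i\mu_j(x_i-x_j).
\end{equation}
For $z\in\C^{10}$, we consider on the space $\{\sum\mu_i=0\}\cong\PP^3$ the cubic form
\[
C_z(\mu)=\mu_0\cdots\mu_4\sum_{i<j}\frac{z_{ij}}{\mu_i\mu_j}.
\]

\begin{prop}\label{cubic}
Let $(\mu,x)\in\mathcal C$ and let $q$ be the flow \eqref{criticalflow}.
\begin{enumerate}
\item The image of $d\pi$ at $q$ is the hyperplane $\sum a_e\,dz_e=0$, where $a_{ij}=1/(\mu_i\mu_j)$. Near $q$, the fibres of $\pi$ are thus hypersurfaces $\{f_z=0\}$ in a space of dimension $6$.
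\item The family $f_z$ near $q$ and the family $C_z$ near $\mu$ become equivalent, over the same base, after multiplication by units and addition of non-degenerate quadratic forms in new variables.
\item All the critical points of $\pi$ near $q$ come from $\mathcal C$.
\end{enumerate}
\end{prop}

\begin{proof}
A covector $b$ annihilates the image of $d\pi$ if and only if $(b_eq_e)_e$ is orthogonal to all flows. This means that $b_{ij}q_{ij}=y_i-y_j$ for some points $y_i$. As no triangle $x_ix_jx_l$ is flat, this forces $b_{ij}\mu_i\mu_j$ to be independent of the edge, which proves (1). Write $z=(z',z_{01})$. In suitable local coordinates $(w,v)\in\C^9\times\C^6$ we have $\pi=(w,\varphi(w,v))$, and $f_z(v)=\varphi(z',v)-z_{01}$.

For (2), we let $b$ vary near $a$, with $b_{01}=a_{01}$ fixed, and we reduce the function
\[
F_z(q,b)=\sum_eb_e\,(q_e^2-z_e)
\]
in two ways. It is critical at $(q,a)$ when $z=\pi(q)$.

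First, $F_z=a_{01}(\varphi(w,v)-z_{01})+b'\cdot(w-z')$. The difference $\varphi(w,v)-\varphi(z',v)$ lies in the ideal generated by $w-z'$, so it is absorbed by a translation of $b'$. This leaves $a_{01}f_z(v)$ plus a non-degenerate quadratic form in $18$ other variables.

Secondly, consider the quadratic form $A_b=\sum b_eq_e^2$ on $H$. The kernel $K$ of $A_a$ consists of the scalar flows $\mu_i\mu_j(\xi_i-\xi_j)$ with $\sum\mu_i\xi_i=0$. It has dimension $3$, and the three coordinates of $q$ form a basis of it. Choose a complement $K'$ and complete the square along $K'$. We obtain
\[
F_z=A'_b(y)+\tr\big(S(b)M\big)-b\cdot z .
\]
Here $A'_b$ is non-degenerate in $y\in K'\otimes\C^3$, the symmetric $3\times3$ matrix $S(b)$ is the Schur complement, and $M$ is the Gram matrix of the component of the flow in $K\otimes\C^3$. Since $M$ is invertible, $(M,y)$ are local coordinates on a slice to the action of $\mathrm O_3(\C)$.

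The differential of $S$ at $a$ is $\dot b\mapsto\sum\dot b_e\,q_e\otimes q_e$. It is onto, because the squares of the six edge vectors of a tetrahedron span $\mathrm{Sym}^2\C^3$. Hence $\{S=0\}$ is smooth of dimension $3$. It contains the points proportional to $(1/(\mu'_i\mu'_j))$, for $\mu'\in\PP^3$ near $\mu$. These form a submanifold of dimension $3$, so they fill it. We may thus take $(\mu',S)$ as coordinates for $b$, and write
\[
b\cdot z=(\text{unit})\cdot C_z(\mu')+\tr(SM')
\]
with $M'$ holomorphic in $(\mu',S,z)$. Then
\[
F_z=A'_b(y)+\tr\big(S(M-M')\big)-(\text{unit})\cdot C_z(\mu').
\]
Taking $M-M'$ as a coordinate and diagonalizing $A'_b$ proves (2).

At a critical point of $F_z$ we have $y=0$ and $S=0$. The flow then lies in $\ker(A_b)\otimes\C^3$ with $b$ proportional to $(1/(\mu'_i\mu'_j))$, which proves (3).
\end{proof}

\begin{lem}\label{E6}
There is a point $(\mu,x)\in\mathcal C$ whose image $z^0=\pi(q)$ has no zero coordinate, and such that $C_{z^0}$ has a singularity of type $E_6$ at $\mu$. The family $C_z$ is a versal deformation of this singularity.
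\end{lem}

\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\subsection{Vanishing periods}

Let $\mathcal C^\circ\subset\mathcal C$ be the Zariski open set where the singular point of $C_{\pi(q)}$ at $\mu$ is non-degenerate. A versal deformation has nodal fibres, so $\mathcal C^\circ$ is not empty by Lemma \ref{E6} and Proposition \ref{cubic}.

Near a point of $\mathcal C^\circ$, the Morse lemma with parameters puts the fibres of $\pi$ in the form $Q(v)=\varepsilon(z)$. Here $Q=\sum_{i=1}^6\pm v_i^2$, and $\varepsilon=0$ is a smooth hypersurface of critical values, with conormal direction $a$. Write the volume form as $\rho(w,v)\,dw\,dv$. The integral of $\rho\,dv/dQ$ over the vanishing sphere is the \emph{vanishing period}
\begin{equation}\label{omega}
\omega=c\sum_{j\geq0}\frac{(\Box^j\rho)(z',0)}{4^j\,j!\,(j+2)!}\ \varepsilon^{\,j+2},\qquad\Box=\sum_i\pm\partial_{v_i}^2 .
\end{equation}
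It is a holomorphic germ, and it is non-zero because $\rho$ does not vanish.

\begin{prop}\label{branch}
The vanishing period at any point of $\mathcal C^\circ$ belongs to $V(J_0)$.
\end{prop}

\begin{proof}
The variety $\mathcal C^\circ$ is connected. Along a path in $\mathcal C^\circ$ the vanishing periods are, up to constants, analytic continuations of one another. It is thus enough to treat one general real point. Let $q$ be its flow and let $z=\pi(q)$.

We first check that the real critical flows above $z$ form a single $\mathrm O_3(\R)$-orbit. The real critical values form a semialgebraic set of dimension $9$. Since $z$ is general in $\{\varepsilon=0\}$, this set coincides with $\{\varepsilon=0\}$ near $z$, and every stratum of the critical locus that meets the fibre is mapped submersively to it. The covector $a$ therefore annihilates the differential at every critical flow $q'$ above $z$. It follows that $q'_{ij}=\mu_i\mu_j(x'_i-x'_j)$ for some points $x'_i$. These points have the same mutual distances as the $x_i$, so $q'$ is in the orbit of $q$.

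The map $q\mapsto(q_e^2)$ is proper on real flows. Hence, up to a smooth function and a constant factor, $\Phi$ is the density in $\varepsilon$ of the image under $Q$ of $\chi(v)\rho\,dv$, where $\chi$ is a cutoff equal to $1$ near $0$. By stationary phase, the Fourier transform of this density has the expansions
\[
\int e^{i\tau Q}\chi\rho\,dv\ \sim\ \kappa_\pm\,\tau^{-3}\sum_{j\geq0}\frac{(\Box^j\rho)(z',0)}{j!}\Big(\frac{i}{4\tau}\Big)^j\qquad(\tau\to\pm\infty)
\]
with $\kappa_\pm\neq0$. Away from $\tau=0$, the Fourier transform of $\varepsilon^m\log(\varepsilon\mp i0)$ is supported in $\pm\tau>0$. There it equals $m!\,(i/\tau)^{m+1}$ times a non-zero constant independent of $m$. Comparing with \eqref{omega}, we find
\[
\Phi=\omega\,\big(c_+\log(\varepsilon+i0)+c_-\log(\varepsilon-i0)\big)+\Psi
\]
with $c_\pm\neq0$ and $\Psi$ smooth.

Let $\Phi_+$ and $\Phi_-$ be the restrictions of $\Phi$ to $\varepsilon>0$ and $\varepsilon<0$. Both belong to $V(J_0)$, so they have convergent expansions in powers of $\varepsilon$ and $\log\varepsilon$. The same is then true of $\Psi$ on each side. Since $\Psi$ is smooth, both of its expansions are its Taylor series, and $\Psi$ is analytic. Now continue $\Phi_+$ through the upper half-plane and subtract $\Phi_-$. The result is $2\pi i\,c_-\,\omega$.
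\end{proof}

\subsection{Symplectic monodromy}

Let $B$ be a small ball around the point $z^0$ of Lemma \ref{E6}. By Proposition \ref{cubic}, the map $\pi$ defines over $B$ a versal deformation of the singularity $E_6$ in six variables. Let $\Delta\subset B$ be its discriminant, and let $W$ be the local system on $B\setminus\Delta$ formed by the complex homology in degree $5$ of its Milnor fibres.

We recall its structure \cite{AGV}. It is the same as for the curve singularity $E_6$. There is a basis of vanishing cycles indexed by the vertices of the Dynkin diagram. The intersection form is skew-symmetric, with value $\pm1$ on adjacent vertices and $0$ on the other pairs. It is non-degenerate, since the diagram has a unique perfect matching. The monodromy group is generated by the six corresponding transvections. As the diagram is connected, their logarithms act irreducibly. By \cite[Lemme 5.11]{Deligne2} they generate $\mathfrak{sp}_6$, so the monodromy is Zariski dense in $\mathrm{Sp}_6$.

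\begin{prop}\label{embedding}
For every $n$, the restriction of $V(J_n)$ to $B$ contains a local subsystem isomorphic to $W$, outside a hypersurface.
\end{prop}

\begin{proof}
Integration of the relative volume form maps $W$ to germs of functions. It sends each vanishing cycle to a continuation of a vanishing period at a point of $\mathcal C^\circ$. By Proposition \ref{branch} its image lies in $V(J_0)$. The map is non-zero, hence injective.

The operator in \eqref{derivatives} only changes sign under analytic continuation, so it maps $V(J_0)$ to $V(J_n)$. Its coefficients are single-valued on $B$. It is therefore enough to show that $\partial_{z_e}$ is injective on any local system $W'\cong W$ of germs of functions. Otherwise it would vanish on $W'$, by irreducibility. Since $a_e\neq0$, a general line parallel to the $z_e$-axis is transverse to $\Delta$. A small loop around $\Delta$ in such a line would act trivially on $W'$. This is impossible, because it acts by a non-trivial transvection.
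\end{proof}

The next lemma measures the number of variables on which $W$ depends. We write $\DD$ for a small disc and $\DD^*$ for the punctured disc.

\begin{lem}\label{torus}
Let $\Sigma\subset\C^{10}$ be an algebraic hypersurface. There is a holomorphic map $\psi:\DD^5\to B$, with image not contained in $\Sigma$, which sends $(\DD^*)^5$ into $B\setminus\Delta$, and such that $\pi_1((\DD^*)^5)=\Z^5$ acts faithfully and unipotently on $W$.
\end{lem}

\begin{proof}
Choose a point of $B$ whose fibre has a single singular point, of type $A_5$. Versality is an open condition. Near this point the family is therefore $\prod_{i=1}^6(v_1-\xi_i)+v_2^2+\cdots+v_6^2$ with $\sum\xi_i=0$, and there are five further parameters on which it does not depend. Give these parameters general values, and define $\psi$ by
\[
\xi_2-\xi_1=t_1t_4t_5,\quad\xi_4-\xi_3=t_2t_4t_5,\quad\xi_6-\xi_5=t_3t_5,\quad\xi_3-\xi_1=t_4t_5,\quad\xi_5-\xi_1=t_5 .
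\]
The five coordinate loops are the full twists of the clusters of roots $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, $\{1,\ldots,4\}$ and $\{1,\ldots,6\}$. They can be read off the hyperelliptic curve with these branch points, on which a circle around an even cluster lifts to two curves with opposite homology classes. They act by the squares of the transvections along
\[
\delta_1,\quad\delta_2,\quad\delta_3,\quad\delta_1+\delta_2,\quad\delta_1+\delta_2+\delta_3 ,
\]
where $\delta_1,\delta_2,\delta_3$ are the suitably oriented vanishing cycles of the three pairs. These three cycles are pairwise orthogonal. They are linearly independent, since the Milnor lattice of $A_5$ embeds in that of $E_6$. The squares of the five vectors are thus linearly independent in $\mathrm{Sym}^2W\cong\mathfrak{sp}_6$. Up to a common factor, they are the logarithms of the five commuting monodromies.
\end{proof}

\subsection{The absence of a closed formula}

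\begin{defi}
A local system on an algebraic variety is \emph{small} if it has rank at most $5$, or if it is the pullback, by an algebraic map, of a local system on a variety of dimension at most $4$. A function $f$ of finite determination has \emph{small monodromy} if the following holds on some finite \'etale cover of a dense Zariski open set: every composition factor of $V(f)$ is a composition factor of a tensor product of small local systems.
\end{defi}

\begin{ex}
The functions of the two types listed in Theorem \ref{introfour} have small monodromy. For the first type, it is understood that the arguments do not lie identically in the singular locus. By \S 2.1, functions with small monodromy are stable under sums, products, derivatives and primitives. Multiple elliptic polylogarithms, in any number of variables, also have small monodromy. Indeed, their composition factors occur in tensor products of the first cohomology groups of elliptic curves.
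\end{ex}

\begin{lem}\label{inertia}
Let $U'$ be a finite \'etale cover of $\C^{10}\setminus\Sigma$, where $\Sigma$ is a hypersurface. Let $L$ be a local system on $U'$ which is pulled back from a smooth quasi-projective variety of dimension at most $4$. Let $\psi:\DD^5\to\C^{10}$ be holomorphic, with image not contained in $\Sigma$. After a monomial substitution which is injective on $\Z^5$, and after shrinking $\DD$, the restriction of $\psi$ to $(\DD^*)^5$ lifts to every sheet of $U'$, and for each lift some non-zero element of $\Z^5$ acts trivially on $L$.
\end{lem}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

\begin{thm}\label{fourelectron}
None of the four-electron integrals $J_n$ has small monodromy.
\end{thm}

\begin{proof}
Suppose that $J_n$ has small monodromy. Let $U'\to\C^{10}\setminus\Sigma$ be a cover and $L_1,\ldots,L_r$ small local systems as in the definition. Enlarging $\Sigma$, we may assume that the varieties from which the $L_i$ are pulled back are smooth and quasi-projective. Let $\Pi$ be the fundamental group of a connected component of the inverse image of $B$. Let $\mathcal G$ be the Zariski closure of its image in $\mathrm{GL}(V(J_n)\oplus L_1\oplus\cdots\oplus L_r)$.

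The group $\Pi$ maps onto a subgroup of finite index of $\pi_1(B\setminus\Delta)$. Proposition \ref{embedding} thus gives a surjection
\[
\theta:\mathcal G\longrightarrow\mathrm{PSp}_6 .
\]
Let $\mathcal G_i$ be the kernel of the action of $\mathcal G$ on $L_i$. Its image under $\theta$ is a normal subgroup, so it is trivial or equal to $\mathrm{PSp}_6$. If the second case held for all $i$, then the iterated commutator of the $\mathcal G_i$ would also map onto $\mathrm{PSp}_6$. But this commutator lies in $\bigcap_i\mathcal G_i$, which acts unipotently on $V(J_n)$. Hence $\theta$ factors through the image of $\mathcal G$ in $\mathrm{GL}(L_i)$ for some $i$.

By Levi's theorem, $\mathfrak{sp}_6$ then embeds in $\mathfrak{gl}(L_i)$, so $L_i$ has rank at least $6$. Being small, it comes from a variety of dimension at most $4$. Apply Lemma \ref{inertia} to the map $\psi$ of Lemma \ref{torus}. We obtain an element of $\Pi$ which acts trivially on $L_i$, and which acts on $W$ by a non-trivial unipotent matrix. This contradicts the factorization of $\theta$.
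\end{proof}

\appendix

\section{Proof of Lemma \ref{graphs}}\label{appA}

An \emph{ear} of a subgraph $S$ is a path which has two distinct ends in $S$ and has no other vertex, and no edge, in $S$. In a $2$-connected graph, if $S$ has at least two vertices, then every vertex or edge outside $S$ lies on an ear, by Menger's theorem.

We use the following observation. Let $S$ be a subdivision of $K_3$ or $K_4$, and call \emph{branches} the paths that replace the edges. Given two distinct vertices $u,v$ of $S$, one can contract every branch to a single edge without merging $u$ and $v$. Indeed, if they lie on a common branch, keep an edge between them. Otherwise, an interior vertex of a branch can be sent to either end of that branch, and the choices for $u$ and $v$ are independent.

(1) Keep two external vertices $x,y$. Choose a cycle $S$ through them, and an ear with ends $u,v$. Let an arc of $S$ grow one vertex at a time from $\{x\}$ to $S\setminus\{y\}$. At first it contains at most one of $u,v$, and at the end it contains at least one. At some stage it thus contains exactly one. Contract this arc and the complementary arc to points, and contract the ear to an edge. The result is the sunrise.

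(2) Keep three external vertices $x,y,z$. If a cycle passes through all three, view it as a subdivision of the triangle $xyz$, choose an ear, and apply the observation to its ends. Otherwise, choose a cycle through $x,y$ and an ear through $z$. The ends $u,v$ of this ear are interior to different arcs between $x$ and $y$, for there would otherwise be a cycle through $x,y,z$. Contract the arc from $u$ to $x$ and the arc from $v$ to $y$. The result is a subdivision of the cap.

(3) An ear decomposition provides a $2$-connected subgraph $S$ with two loops, and an ear of $S$. Apply (1) to $S$, with the ends of the ear as external vertices, and contract the ear to an edge.

(4) The graph $\wh G$ properly contains a subdivision $S$ of $K_4$. If $X=\varnothing$, apply the observation to the ends of any ear.

Let $|X|=2$ and let $e$ be the new edge of $\wh G$. We need a minor $K_4^+$ of $\wh G$ in which $e$ survives. If $e\notin S$, take an ear through $e$, contract it to $e$, and proceed as before. If $e\in S$, removing $e$ cuts its branch into two halves, each of which has to be contracted to a point. The argument of the observation still applies to any ear whose ends are not in the same half, so it remains to find such an ear.

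If both halves are single vertices, any ear will do. Otherwise, let $P$ be a half with more than one vertex, and let $v\in P$ be its end which is trivalent in $S$. Since $v$ is not a cut vertex of $G$, there is a path in $G\setminus v$ from $P\setminus v$ to $S\setminus P$. A shortest such path is the required ear.

\section{Proof of Lemma \ref{E6}}\label{appB}

Let $\zeta$ be a primitive fifth root of unity, and index the vertices by $k\in\Z/5$. Choose coordinates on $\C^3$ in which the quadratic form is $2X_1X_3-X_2^2$. Put
\[
\mu_k=\zeta^k,\qquad x_k=(\zeta^k,\zeta^{2k},\zeta^{3k}).
\]
This is a point of $\mathcal C$. For $d\in\{1,2\}$ we write $p=\zeta^d+\zeta^{-d}$ and $p'=\zeta^{2d}+\zeta^{-2d}$. Then $p+p'=pp'=-1$, and changing $d$ exchanges $p$ and $p'$.

Every triple of vertices is uniquely of the form $\{k-d,k,k+d\}$, and its complement is $\{k-2d,k+2d\}$. For this pair we find
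\[
(x_{k+2d}-x_{k-2d})^2=\zeta^{4k}\big(2(p'-p)-(p'-2)\big)=\zeta^{4k}(1-3p),
\]
hence $z^0_{k-2d,k+2d}=\zeta^{-2k}(1-3p)\neq0$.

Introduce coordinates on $\PP^3$ by $\mu_k=\sum_{j=1}^4u_j\zeta^{jk}$, so that our point is $(1:0:0:0)$. The linear system of the $C_z$ is spanned by the ten cubics
\[
P_{d,m}=\frac15\sum_k\zeta^{-km}\mu_{k-d}\,\mu_k\,\mu_{k+d}=\sum_{i+j+l\equiv m}\zeta^{d(l-i)}u_iu_ju_l\qquad(d\in\{1,2\},\ m\in\Z/5).
\]
Explicitly,
\begin{align*}
P_{d,0}&=-p\,u_1^2u_3-p'u_1u_2^2-p\,u_2u_4^2-p'u_3^2u_4,\\
P_{d,1}&=-p\,u_1^2u_4+(p-1)u_1u_2u_3+u_2^3-p'u_3u_4^2,\\
P_{d,2}&=(p'-1)u_1u_2u_4-p\,u_1u_3^2-p'u_2^2u_3+u_4^3,\\
P_{d,3}&=u_1^3+(p'-1)u_1u_3u_4-p'u_2u_3^2-p\,u_2^2u_4,\\
P_{d,4}&=-p'u_1^2u_2-p\,u_1u_4^2+(p-1)u_2u_3u_4+u_3^3 .
\end{align*}
It follows that
\[
C_{z^0}=5\sum_{d=1,2}(1-3p)\,P_{d,2}=25\,\big(2u_1u_3^2-u_2^2u_3+u_4^3\big).
\]
In the chart $u_1=1$, the expression in parentheses is $2(u_3-u_2^2/4)^2-u_2^4/8+u_4^3$. This is a singularity of type $E_6$.

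Its Jacobian algebra, which is also its Tjurina algebra, is $\C[u_2,u_4]/(u_2^3,u_4^2)$, with $u_3=u_2^2/4$. The images of $P_{d,0},\ldots,P_{d,4}$ in this algebra are
\[
\Big(1+\frac{3p}{4}\Big)u_2^2,\qquad-p\,u_4,\qquad(p'-1)u_2u_4,\qquad1-\frac{2+5p}{4}\,u_2^2u_4,\qquad-p'u_2 .
\]
As $p$ takes its two values, these elements span the algebra. The deformation is therefore versal.

\section{Proof of Lemma \ref{inertia}}\label{appC}

Consider finitely many non-zero convergent power series in $t_1,\ldots,t_5$. Choose $w\in\R_{>0}^5$ with entries linearly independent over $\Q$. Choose linearly independent vectors $b_1,\ldots,b_5\in\Z_{>0}^5$ whose directions are close to that of $w$, and substitute $t_j=\prod_i\tau_i^{b_{ij}}$. Each series has a unique exponent of least $w$-weight. This exponent also has least $b_i$-weight for every $i$, because the Newton polyhedron has finitely many vertices. Each series thus becomes a monomial times a unit, and these monomials are totally ordered by divisibility. The substitution is injective on $\Z^5$.

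Apply this to the pullback of an equation of $\Sigma$. The punctured polydisc is then mapped into $\C^{10}\setminus\Sigma$. After a substitution $\tau_i\mapsto\tau_i^m$ it lifts to every sheet of $U'$. Regular functions on $U'$ are integral over those on $\C^{10}\setminus\Sigma$, so their pullbacks are meromorphic on the polydisc.

Let $Y$ be the variety from which $L$ is pulled back, and let $\overline Y$ be a smooth projective compactification with normal crossing boundary. Each lift gives a map $(\DD^*)^5\to Y$, whose homogeneous coordinates can be taken to be convergent power series. One more substitution makes one of these coordinates divide all the others. The map then extends holomorphically to a map $\DD^5\to\overline Y$, after shrinking $\DD$. Shrinking again, the action of $\Z^5$ on $L$ factors through the local fundamental group of $Y$ at the image of the origin. This group is abelian of rank at most $\dim Y\leq4$, so the action has a non-zero kernel.

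\end{document}
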